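# The Multiplicity of Localized Spot Solutions in the Two-Dimensional Gray-Scott Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the asymptotic theory of Chen and Ward for the two-dimensional Gray-Scott (GS) model, each spot is described by a radially symmetric core problem whose only parameter is a source strength $S$. They conjectured that this problem has exactly one solution for each $S>0$. We prove that for every large $S$ it has at least $2^{(1-o(1))S/(e\sqrt{3\ln S})}$ positive solutions. These consist of concentric rings, grouped into one large cluster followed by small clusters of arbitrarily prescribed sizes. We calculate their far-field constants and find that the function $\chi(S)$ of the asymptotic theory is multivalued. We then prove that each ring arrangement is realized by an exact one-spot equilibrium of the GS model, in the unit disk and on the plane, in the feed-rate regime $A=O(-\varepsilon\ln\varepsilon)$. These equilibria satisfy the matching condition of the formal theory to all orders in $-1/\ln\varepsilon$.

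## 1 Introduction

Localized spots that drift, oscillate and divide are seen in chemical experiments (cf. [10]) and in simulations of reaction-diffusion systems (cf. [14]). A standard model for them is the GS system

$$
v_t=\varepsilon^2\Delta v-v+Auv^2,\qquad \tau u_t=D\Delta u+(1-u)-uv^2,\qquad \mathbf x\in\Omega\subset\mathbb R^2, \tag{1.1}
$$

with $\partial_nu=\partial_nv=0$ on $\partial\Omega$. Chen and Ward [4] gave a formal theory of its spot patterns for $\varepsilon\to0$, with $D$ and $\mathcal A$ fixed, where

$$
\nu=-1/\ln\varepsilon,\qquad \mathcal A=\nu A\sqrt D/\varepsilon .
$$

Near a spot at the origin one sets

$$
u=\nu U/\mathcal A,\qquad v=\sqrt D\,V/\varepsilon,\qquad \rho=|\mathbf x|/\varepsilon, \tag{1.2}
$$

and obtains the *core problem*

$$
\begin{gathered}
U''+\rho^{-1}U'=UV^2,\qquad V''+\rho^{-1}V'-V+UV^2=0,\qquad U'(0)=V'(0)=0,\\
V\to0,\qquad U=S\ln\rho+\chi+o(1)\quad\text{as }\rho\to\infty .
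\end{gathered} \tag{1.3}
$$

Principal Result 2.1 of [4] fixes the source strengths by matching. For one spot it reads

$$
\mathcal A=S(1+2\pi\nu R_{11})+\nu\chi , \tag{1.4}
$$

where $R_{11}$ is the regular part of the reduced-wave Green's function $G$. On numerical evidence, it was conjectured in §2 of [4] that (1.3) has a unique solution for every $S>0$. The construction, dynamics and stability theory of [4] all treat $\chi$ and the spot profile as functions of $S$.

Core solutions were computed earlier in [13] and, for the Schnakenberg model, in [7]. Later studies include a small-$S$ expansion [6] and a weakly nonlinear analysis of spot splitting [17]. The rigorous spot constructions of [15] and [16] concern smaller feed-rates, where the core reduces to a scalar equation. Single rings of $O(1)$ radius occur at much larger feed-rates (cf. [8], [12]). Computer-assisted existence proofs at particular parameter values are given in [3]. We know of no previous result on the number of solutions of (1.3) for large $S$.

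The main goal of this paper is to prove that the number $\mathcal N(S)$ of positive solutions of (1.3) satisfies

$$
\liminf_{S\to\infty}\frac{\sqrt{\ln S}}{S}\,\log_2\mathcal N(S)\ \ge\ \frac1{e\sqrt3}, \tag{1.5}
$$

and that (1.1) inherits this multiplicity.

The mechanism involves the quantity $q=\rho U'/U$. A ring of large radius is in balance when $q=1/2$, which is the local form of the ring-radius condition of [8]. Now $q$ rises across each ring and falls between rings. A dense cluster of many rings raises $q$ from $0$ to $1$, and a long gap lowers it to $1/2$. From then on $q$ can be held near $1/2$ by small clusters, whose sizes may be chosen independently.

Clusters with a fixed number of radial layers were constructed for a scalar equation in [11] and for the Gierer-Meinhardt system in [9]. Clusters with a growing number of layers were studied for a Schrödinger equation in [5]. Our nested shooting argument follows the ideas used for slowly forced scalar equations in [1], and the path-stretching and Ważewski methods as used in [2]. In (1.3) there is no external forcing, and the slowly varying medium must be produced by the rings themselves.

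The outline of the paper is as follows. In §2 we derive a ring-to-ring map with uniform error bounds. In §3 we use it to construct core solutions with prescribed strength and cluster sizes (Principal Result 3.1), which gives (1.5) (Principal Result 3.2). In §4 we construct the corresponding exact equilibria of (1.1) (Principal Result 4.1). Open problems are discussed in §5. Each Principal Result is a theorem, proved by the argument that precedes it.

## 2 The Passage Through a Single Ring

We solve the differential equations in (1.3) from the origin, with $U(0)>0$ and $V(0)>0$. The solution depends continuously on these data on compact intervals. Since $(\rho U')'=\rho UV^2$, the function $U$ is positive, and $U$ and $\rho U'$ are nondecreasing. Define

$$
W=UV,\quad Z=UV',\quad q=\frac{\rho U'}{U},\quad \kappa=\frac{U^2}{\rho},\quad E=\frac{V'^2}2-\frac{V^2}2+\frac{UV^3}3 .
$$

Then $E'=-V'^2/\rho+U'V^3/3$, and

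$$
W'=Z+\frac{qW}\rho,\quad Z'=W-W^2+\frac{(q-1)Z}\rho,\quad q'=\frac{W^2}\kappa-\frac{q^2}\rho,\quad \Big(\frac1\kappa\Big)'=\frac{1-2q}{\kappa\rho}. \tag{2.1}
$$

Let $w(x)=\frac32\operatorname{sech}^2(x/2)$, so that $w''=w-w^2$ and $\int_0^\infty w^2=3$.

A *trough* is a point $s\in\{0\}\cup[1,\infty)$ with $V'(s)=0$ and $0<W(s)<1$. It is a nondegenerate minimum of $V$, and we call $-\ln W(s)$ its *depth*. We start from a trough $s_-$ of depth $\ell$ and assume that

$$
q(s_-)\le2,\qquad \delta\equiv\max\Big\{\frac1\ell,\ \frac{s_-+\ell}{U(s_-)^2}\Big\}\ \text{ is small}. \tag{2.2}
$$

In this section $O$ and $o$ refer to $\delta\to0$, uniformly over all such solutions.

### 2.1 The Ring Profile

Fix $0<\sigma\le1/10$. Constants in this subsection may depend on $\sigma$.

*The ascent.* Let $\rho_1$ be the first point after $s_-$ where $W=\sigma$. The function $z=V'/V$ satisfies

$$
z'=1-W-z/\rho-z^2,\qquad z(s_-)=0. \tag{2.3}
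$$

Hence $0<z<\min(1,\rho)$ on $(s_-,\rho_1]$. On that interval $z'\ge\sigma$ whenever $\rho\ge1/\sigma$ and $z\le1-2\sigma$. Thus $z\ge1-2\sigma$ for $\rho\ge s_-+2/\sigma$. Since $U$ is nondecreasing, $\rho_1$ exists and

$$
\rho_1-s_-\le\frac2\sigma+\frac{\ell}{1-2\sigma},\qquad \frac{W(\rho)}\sigma\le\frac{V(\rho)}{V(\rho_1)}\le Ce^{-(1-2\sigma)(\rho_1-\rho)} .
$$

On $[s_-,\rho_1]$ we have $1/\kappa\le2\delta$, so (2.1) gives $q\le2+O(\delta)$. If $s_-=0$, it also gives $q\le\rho$. Therefore $\ln[U(\rho_1)/U(s_-)]=\int q/\rho\,d\rho=O(\ln\ell)$. Together with $z<1$, this yields $\rho_1-s_-\ge(1-o(1))\ell$.

*The peak.* At $\rho_1$ both $1/\rho$ and $1/\kappa$ tend to zero. By (2.1) and the bounds above, every limit of $W(\rho_1+\cdot)$ solves $W''=W-W^2$, equals $\sigma$ at zero, and increases from $0$ on $(-\infty,0]$. It is therefore a fixed translate of $w$. By continuous dependence, $(W,Z)$ converges on every bounded interval about $\rho_1$.

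It follows that the first critical point $r>s_-$ of $V$ is a nondegenerate maximum, with $r=\rho_1+O(1)$. Moreover, $W$ returns to $\sigma$ at a point $\rho_2=r+O(1)$, where $-1<z<0$ and $q\le2+o(1)$. Let $s_+\in(r,\infty]$ be the first zero of $VV'$ after $r$. Then $s_+-r\to\infty$.

*The descent.* Put $\lambda=\sqrt{1-3\sigma}$. Consider $\rho_2\le\rho<s_+$, for as long as $W\le3\sigma$ and $q\le4$. There $V''\ge\lambda^2V$, so that $(\lambda V-V')'\le-\lambda(\lambda V-V')$. Hence

$$
\lambda V+|V'|\le(1+\lambda)V(\rho_2)e^{-\lambda(\rho-\rho_2)},\qquad U\le U(\rho_2)e^{4(\rho-\rho_2)/r}.
$$

These bounds give $W<3\sigma$ and, since $q'\le\rho V^2$, also $q\le q(\rho_2)+O(\delta)<4$. They therefore persist up to $s_+$.

A finite $s_+$ is thus either a simple zero of $V$ or a trough. In the second case $z\ge-1-\sigma$ on $[\rho_2,s_+]$, because (2.3) gives $z'<0$ whenever $z\le-1-\sigma$. The depth of the trough then lies between $(\lambda-o(1))(s_+-r)$ and $(1+\sigma+o(1))(s_+-r)$.

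Since $\sigma$ is arbitrary, $r-s_-=(1+o(1))\ell$, and a trough at $s_+$ has depth $(1+o(1))(s_+-r)$. Set $\phi=U(r)V$ and $\psi=U/U(r)$. Taking $\sigma=1/10$, we obtain

$$
\phi+|\phi'|\le Ce^{-|\rho-r|/2},\qquad \psi\le e^{4|\rho-r|/r}\qquad\text{on }[s_-,s_+]. \tag{2.4}
$$

In addition, $\phi(r+\cdot)\to w$ and $\psi(r+\cdot)\to1$ locally uniformly.

### 2.2 The Flux and Energy Balances

Integrating the $U$ equation and using dominated convergence, we get, uniformly on $[s_-,s_+]$,

$$
\rho\psi'=q(r)+\frac1{\kappa(r)}\int_r^\rho\frac tr\,\psi\phi^2\,dt=q(r)+\frac1{\kappa(r)}\Big(\int_0^{\rho-r}w^2+o(1)\Big). \tag{2.5}
$$

We also have

$$
|\phi'|/\rho+\psi'\phi+|\psi-1|\phi\le Cr^{-1}e^{-|\rho-r|/4}. \tag{2.6}
$$

For $\rho\ge r/2$ this follows from (2.4) and $\psi'\le8\psi/r$. For $\rho<r/2$ the bounds on $z$ and $q$ in the ascent make the left side $O(\phi)$, and (2.4) again applies.

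Let $\mathcal E=U(r)^2E$ and $\mathcal E_\pm=\mathcal E(s_\pm)$, with $\mathcal E_+=0$ if $s_+=\infty$. By (2.4),

$$
|\mathcal E_\pm|\le Ce^{-|s_\pm-r|}. \tag{2.7}
$$

Put $\omega=r^{-1}+|\mathcal E_-|^{1/2}+|\mathcal E_+|^{1/2}$, and let $I$ be either $[s_-,r]$ or $[r,s_+]$. We integrate $\mathcal E'=-\phi'^2/\rho+\psi'\phi^3/3$ from $s_\pm$. Since $\phi$ is monotone on $I$, (2.6) gives $\mathcal E=\mathcal E_\pm+O(\phi/r)$. Thus

$$
\phi'^2=\phi^2-\tfrac23\phi^3+O(|\mathcal E_\pm|+\phi/r)\qquad\text{on }I. \tag{2.8}
$$

In particular $\phi(r)=3/2+O(\omega)$. Also $\phi(s_\pm)=O(\omega)$, by the definition of $E$. Where $\phi<3/2$, (2.8) yields

$$
\Big||\phi'|-\phi\sqrt{1-2\phi/3}\,\Big|\le C|\mathcal E_\pm|^{1/2}+\frac{C}{r\sqrt{1-2\phi/3}} .
$$

Integrating this with respect to $\phi$ gives $\int_I\phi'^2\,d\rho=3/5+O(\omega)$.

Next we multiply the $\phi$ equation by $\phi$ and integrate over $I$, noting that $\phi\phi'=0$ at both ends. We also integrate (2.8) over $I$, using (2.7). The two results are

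$$
\int_I(\phi'^2+\phi^2-\phi^3)\,d\rho=O(\omega),\qquad \int_I(\phi'^2-\phi^2+\tfrac23\phi^3)\,d\rho=O(\omega).
$$

Their sum gives $\frac13\int_I\phi^3\,d\rho=6/5+O(\omega)$. Finally, (2.6) shows that

$$
r(\mathcal E_+-\mathcal E_-)=\int_{s_-}^{s_+}\rho\,\mathcal E'\,d\rho+O(r^{-1})=\int_{s_-}^{s_+}\big(-\phi'^2+\tfrac13\rho\psi'\phi^3\big)\,d\rho+O(r^{-1}).
$$

We substitute (2.5) into the last integral. The coefficient of $1/\kappa(r)$ tends to zero, because $w^3(x)\int_0^xw^2$ is odd. This proves the following result.

**Principal Result 2.1:** *Under (2.2), $V$ rises to a nondegenerate maximum at $r=s_-+(1+o(1))\ell$ and then decreases until $s_+$. Either $s_+=\infty$, or $s_+$ is a simple zero of $V$, or $s_+$ is a trough of depth $(1+o(1))(s_+-r)$. The bounds (2.4) and (2.7) hold, $\omega=o(1)$, and*

$$
(\rho U')(s_\pm)=U(r)\Big[q(r)\pm\frac{3+o(1)}{\kappa(r)}\Big],\qquad r(\mathcal E_+-\mathcal E_-)=\frac{12}5\Big(q(r)-\frac12\Big)+\frac{o(1)}{\kappa(r)}+O(\omega). \tag{2.9}
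$$

If $s_-$ varies continuously with the initial data, then so do $r$, $s_+\in(r,\infty]$, $E(s_+)$ and $(\rho U')(s_+)$. This follows from transversality when $s_+<\infty$, and from (2.4) when $s_+=\infty$.

### 2.3 The Ring-to-Ring Map

Let ring $j$ occupy $[s_{j-1},s_j]$, where $s_0=0$. Denote its peak by $r_j$ and the values there by $U_j,q_j,\kappa_j$. Define

$$
\xi_j=\kappa_j\big(q_j-\tfrac12\big),\quad h_j=-\tfrac5{12}U_j^4E(s_j),\quad L_j=r_{j+1}-r_j,\quad t_j=\ln(r_{j+1}/r_j).
$$

Then $h_j>0$ if $s_j$ is a trough, $h_j<0$ if it is a zero of $V$, and $h_j=0$ if $s_j=\infty$. In the last case we have a positive solution of (1.3), for some $S$, with exactly $j$ rings.

Suppose that $q_j\le3/2$, $h_j>0$ and $s_j\le3r_j$. By (2.9), $q(s_j)\le2$ and $U(s_j)=O(U_j)$. The depth of $s_j$ is therefore $\frac12\ln(U_j^2/h_j)+O(1)$. Hence (2.2) holds at $s_j$ with

$$
\delta=O\big(1/\kappa_j+1/\ln(U_j^2/h_j)\big). \tag{2.10}
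$$

Applying Principal Result 2.1 on both sides of $s_j$ gives (2.11) below, together with

$$
U_j\big[q_j+(3+o(1))/\kappa_j\big]=U_{j+1}\big[q_{j+1}-(3+o(1))/\kappa_{j+1}\big].
$$

Since $U_{j+1}/\kappa_{j+1}=r_{j+1}/U_{j+1}\le6U_j/\kappa_j$, the monotone function $\rho U'$ equals $U_j(q_j+O(1/\kappa_j))$ on $[r_j,r_{j+1}]$. Integrating gives (2.12), and the last display then gives (2.13). Multiplying the energy balance in (2.9) by $\kappa_{j+1}$ gives (2.14).

**Principal Result 2.2:** *Suppose that Principal Result 2.1 applies to ring $j$, and that $q_j\le3/2$, $h_j>0$ and $s_j\le3r_j$. Then ring $j+1$ exists, with $\delta$ as in (2.10). As $\delta\to0$ for both rings,*

$$
L_j=(2+o(1))(s_j-r_j)=(1+o(1))\ln(U_j^2/h_j), \tag{2.11}
$$

$$
U_{j+1}/U_j=1+\big(q_j+O(1/\kappa_j)\big)t_j, \tag{2.12}
$$

$$
q_{j+1}=\frac{q_j}{1+q_jt_j}+\frac{6+o(1)+O(t_j)}{\kappa_j}. \tag{2.13}
$$

*If also $\kappa_j/r_j\to0$, then*

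$$
h_{j+1}=(U_{j+1}/U_j)^4h_j-\xi_{j+1}+o\big(1+|h_j|^{1/2}+|h_{j+1}|^{1/2}\big). \tag{2.14}
$$

## 3 Multi-Ring Solutions of the Core Problem

Fix $0<\eta<1$ and an integer $M\ge1$. A *cluster* is a maximal string of consecutive rings whose successive distances are below $(2+\eta/3)\ln S$. We seek a solution of strength $S\ge3$ whose clusters, read outwards, have sizes $k,k_1,\dots,k_m$. Here $m\ge0$, and we assume that

$$
1\le k_i\le M,\qquad n\equiv\sum_{i=1}^mk_i\le Mk,\qquad k\,e^{en/(2k)}\le\frac{(1-\eta)\,e\,S}{\sqrt{12\ln S}} . \tag{3.1}
$$

In this section $O$ and $o$ refer to $k\to\infty$, which forces $S\to\infty$. They depend only on $\eta$ and $M$.

We use the initial data $U(0)=a$ and $V(0)=a^{-1}e^{-R}$, where $R=\theta a^2/(6k)$. The parameters $(a,\theta)$ range over the rectangle

$$
Q=\{\,|a/a_*-1|\le\eta/2,\ \ 0.9\le\theta\le1.1\,\},\qquad a_*=Se^{-en/(2k)} .
$$

By (3.1), $R\asymp S^2/k$, $S=O(R)$, and $\beta\equiv k/R=O(1/\ln S)$. The origin is a trough of depth $R$, so Principal Result 2.1 applies to the first ring.

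We continue past ring $j$ only when $s_j\le3r_j$ and

$$
R/2\le r_j\le BR,\quad a\le U_j\le Ba,\quad q_j\le3/2,\quad 0<h_j\le Bk^2,\qquad B\equiv100e^{3M}. \tag{3.2}
$$

At each step (3.2) will follow from the sharper formulae already obtained for ring $j$. It implies that $\kappa_j\asymp k$ and $\kappa_j/r_j=o(1)$, and that (2.10) tends to zero uniformly in $j$. Thus the errors in §2 do not deteriorate from ring to ring. By (2.7), the condition $s_j\le3r_j$ is automatic when $h_j\ge\eta/4$.

We write $\langle x\rangle=\max(-1,\min(1,x))$.

### 3.1 The Innermost Cluster

Put $y_j=-\frac56Ra^2E(s_j)$, so that $y_0=o(1)$. For the first ring, $r_1=(1+o(1))R$, and (2.9) gives $q_1=O(1/k)$. Also $U_1=a+O(1/a)$, by (2.4) and $U'\le\int_0^\rho UV^2$.

We claim that if $J\le k$ and $y_j\ge1/10$ for $1\le j<J$, then rings $1,\dots,J$ exist and $r_J-r_1\le\beta^{1/2}R$.

For rings that obey this bound, summing (2.12) and (2.13) gives

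$$
U_j=(1+o(1))a,\qquad \kappa_j=(1+o(1))6k/\theta,\qquad q_j=\theta j/k+o(1). \tag{3.3}
$$

Then $h_j=(1+o(1))3ky_j/\theta$, and the energy balance in (2.9) yields

$$
y_j-y_{j-1}=1-2\theta j/k+o(1),\qquad y_j=j\big(1-\theta j/k+o(1)\big). \tag{3.4}
$$

In particular,

$$
y_j\ge j/6\quad\text{for }1\le j\le3k/4,\qquad y_j\le y_{j-1}-1/3\quad\text{for }j>3k/4. \tag{3.5}
$$

Assume the claim for $J-1$. Then (3.5) and $y_{J-1}\ge1/10$ give $y_j\ge\min(j,J-j)/10$ for $1\le j<J$. Ring $J$ exists by Principal Result 2.2. Since $U_j^2/h_j\le2R/y_j$, (2.11) gives

$$
r_J-r_1\le4\sum_{i=1}^k\ln\frac{20R}i\le4\beta R\ln\frac{20e}\beta\le\beta^{1/2}R .
$$

This proves the claim. Each of these distances satisfies $L_j\le(2+o(1))\ln S$, so the rings form one cluster.

Let $Q_0\subset Q$ be the closed set on which $y_j\ge1/10$ for all $1\le j<k$. Define $F_0=\langle10y_k\rangle$ on $Q_0$, and $F_0=-1$ elsewhere. At a relative boundary point of $Q_0$ we have $y_j=1/10$ for some $j<k$. Then (3.5) forces $j=k-1$ and $y_k<-1/10$. Hence $F_0$ is continuous on $Q$. By (3.4) and (3.5), $F_0=1$ on $\theta=0.9$ and $F_0=-1$ on $\theta=1.1$.

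Let $P_0$ be the part of $Q_0$ where $|y_k|\le1/10$. On $P_0$, (3.3) and (3.4) give

$$
\theta=1+o(1),\qquad q_k=1+o(1). \tag{3.6}
$$

### 3.2 Rings Near the Balance $q=1/2$

Suppose that, at a point of $P_0$, the solution has further rings and that all of them satisfy $|\xi_j|\le3M$. Then $q_{k+1}=1/2+o(1)$. From (2.13), (3.6) and (2.12), we get $t_k=1+o(1)$ and $U_{k+1}=(2+o(1))a$. For $j>k$, (2.13) forces $t_j=O(1/k)$.

Whenever $|\xi_j|\le3M$ and $t_j=O(1/k)$, (2.12) and (2.13) reduce to

$$
\kappa_{j+1}/\kappa_j=1+O(k^{-2}),\qquad \xi_{j+1}-\xi_j=6-\kappa_jt_j/4+o(1). \tag{3.7}
$$

Summing over at most $Mk$ rings, we obtain for $j>k$

$$
\kappa_j=(1+o(1))\frac{24k}e,\qquad r_j=(1+o(1))\hat r_j,\qquad \hat r_j\equiv\frac{a^2}{6k}\,e^{1+e(j-k)/k}. \tag{3.8}
$$

For $j\ge k$ define $d_j=6-12k\ln S/(e\hat r_j)$. The last condition in (3.1) gives

$$
0<6-d_j\le\frac{72k^2\ln S}{e^2a^2}\le\frac{6(1-\eta)^2}{(1-\eta/2)^2}\le6-3\eta .
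$$

Thus $3\eta\le d_j<6$. By (3.8), the second relation in (3.7) becomes

$$
\xi_{j+1}-\xi_j=6-(6-d_j)\frac{L_j}{2\ln S}+o(1). \tag{3.9}
$$

Here $d_j$ may be replaced by any $d_{j'}$ with $|j'-j|\le M$. Formula (3.9) also holds, with no prior bound on $\xi_{j+1}$, if $L_j=O(\ln S)$. Indeed, in that case $t_j=O(\ln S/R)=O(1/k)$.

### 3.3 Adding One Cluster at a Time

We now construct compact sets $P_0\supset\dots\supset P_m$ and continuous functions $F_i:Q\to[-1,1]$ with the following properties, where $N=k+k_1+\dots+k_i$.

* **(a)** $|F_i|=1$ outside $P_i$. Also $F_i=(-1)^i$ on $\theta=0.9$ and $F_i=-(-1)^i$ on $\theta=1.1$.
* **(b)** On $P_i$, rings $1,\dots,N$ exist, vary continuously, and form clusters of sizes $k,k_1,\dots,k_i$. There $F_i$ has the sign of $h_N$, and $h_N\ge\eta/4$ where $F_i=1$.
* **(c)** If $i\ge1$, then on $P_i$ we have $|\xi_j|\le3M$ for $k<j\le N$, and $\xi_N\ge-d_N/4-o(1)$.

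These hold for $i=0$. Assume them for some $i<m$, and write $p=k_{i+1}$ and $d=d_N$.

*The gap.* Let $T$ be the compact subset of $P_i$ on which $h_N>0$ and $s_N\le3r_N$. Ring $N+1$ exists on $T$. Define

$$
g=\big\langle4\xi_{N+1}/d+2(p-1)\big\rangle\quad\text{on }T,\qquad g=-1\quad\text{on }P_i\setminus T .
$$

On the relative boundary of $T$ we have $s_N=3r_N$, so $t_N=\ln5+o(1)$ by (2.11). Then (2.13) gives $q_{N+1}\le(1+\ln5)^{-1}+o(1)<0.4$, whence $g=-1$. Thus $g$ is continuous on $P_i$.

Where $F_i=-1$ we have $h_N<0$, and so $g=-1$. Where $F_i=1$ the point lies in $T$, and $L_N\le(2+o(1))\ln S$. If $i=0$, this gives $q_{N+1}=1+o(1)$. If $i\ge1$, then (3.9) and (c) give $\xi_{N+1}\ge3d/4-o(1)$. In both cases $g=1$. We can therefore extend $g$ continuously to $Q$ by setting $g=F_i$ outside $P_i$.

Let $P_{i+1}$ be the part of $T$ where $|4\xi_{N+1}/d+2(p-1)|\le1$. Outside this set $|g|=1$, while on it

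$$
\xi_{N+1}=d\Big(\frac g4-\frac{p-1}2\Big)\le\frac d4 .
$$

If $i=0$, then $L_N=(e-1+o(1))R$ by §3.2. If $i\ge1$, then $\xi_{N+1}-\xi_N\le d/2+o(1)$, and (3.9) gives $L_N/(2\ln S)\ge1+d/12-o(1)$. In both cases

$$
L_N\ge(2+2\eta/5)\ln S .
$$

Hence ring $N+1$ begins a new cluster, and (2.11) gives $h_N\le S^{-\eta/4}$.

*The new cluster.* We claim that on $P_{i+1}$, for $1\le l\le p$,

$$
\xi_{N+l}=d\Big(l-\frac{p+1}2+\frac g4\Big)+o(1),\qquad h_{N+l}=d\,l\Big(\frac{p-l}2-\frac g4\Big)+o(1). \tag{3.10}
$$

For $l=1$ this follows from (2.14). If it holds for some $l<p$, then $\eta/4\le h_{N+l}=O(1)$. The next ring therefore exists, at a distance $(2+o(1))\ln S$. Now (3.9) and (2.14) give (3.10) for $l+1$.

The errors in (3.10) come from at most $M$ steps. They do not accumulate from cluster to cluster, since $\xi_{N+1}$ is prescribed exactly and $h_N\le S^{-\eta/4}$.

Set $F_{i+1}=\langle8h_{N+p}/d\rangle$ on $P_{i+1}$. By (3.10), $F_{i+1}=-g$ where $|g|=1$, so it extends continuously to $Q$ as $-g$. Properties (a)–(c) for $i+1$ now follow from (3.10).

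### 3.4 Prescribing the Source Strength

Let $F=F_m$, $N=k+n$ and $\mathcal Z=F^{-1}(0)$. On $\mathcal Z$ we have $h_N=0$. Each point of $\mathcal Z$ thus gives a positive core solution with the required clusters. Its strength $\tilde S=U_N(q_N+o(1))$ is continuous on $\mathcal Z$. From (3.3) and (3.6) if $m=0$, or from (3.8) if $m\ge1$, we get

$$
\tilde S=\frac{a}{a_*}\,S\,(1+\alpha),\qquad \alpha=o(1). \tag{3.11}
$$

For large $k$ we have $|\alpha|\le\eta/5$. By Tietze's theorem, $\alpha$ extends continuously to $Q$ with $|\alpha|\le\eta/4$. Then $(a/a_*)(1+\alpha)-1$ is negative on the side $a=(1-\eta/2)a_*$ and positive on the side $a=(1+\eta/2)a_*$. By (a) and the Poincaré–Miranda theorem, this function and $F$ have a common zero. At that point $\tilde S=S$ and $a=(1+o(1))a_*$.

By (2.4), the far-field constant of this solution is

$$
\chi=U_N-S\ln r_N-\int_{r_N}^\infty(S-\rho U')\,\frac{d\rho}\rho=U_N-S\ln r_N+o(1).
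$$

To leading order, $(U_N,r_N)$ equals $(S,S^2/(6k))$ if $m=0$, and $(2S,eS^2/(6k))$ if $m\ge1$. The two cases give the same formula for $\chi$. We have proved the following.

**Principal Result 3.1:** *For each $0<\eta<1$ and $M\ge1$ there is a $k_*$ with the following property. If $k\ge k_*$, $S\ge3$ and (3.1) holds, then (1.3) has a positive solution of strength $S$ for which $V$ has exactly $k+n$ local maxima, forming clusters of sizes $k,k_1,\dots,k_m$. Uniformly as $k\to\infty$,*

$$
r_1=(1+o(1))\frac{S^2}{6k}\,e^{-en/k},\qquad \chi=-S\Big[\ln\frac{S^2}{6k}-1+o(1)\Big]. \tag{3.12}
$$

To count these solutions, we choose

$$
k=\Big\lfloor\frac{(1-\eta)S}{\sqrt{12\ln S}}\Big\rfloor,\qquad n=\lfloor2k/e\rfloor,
$$

which satisfy (3.1). Different sequences $(k_1,\dots,k_m)$ give different solutions. We can cut a row of $n$ rings after every $M$-th ring, and choose freely whether to cut at each other place. This gives at least $2^{n-1-n/M}$ admissible sequences. Letting $S\to\infty$, and then $\eta\to0$ and $M\to\infty$, proves (1.5). Taking instead $m=0$ and $k=\lfloor S^\gamma\rfloor$ in (3.12) gives the last statement below.

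**Principal Result 3.2:** *As $S\to\infty$, the core problem (1.3) has at least*

$$
2^{(1-o(1))\,S/(e\sqrt{3\ln S})}
$$

*positive solutions. In particular, the uniqueness conjecture of [4] fails for every sufficiently large $S$. For each fixed $0<\gamma<1$ there are solutions with $\chi=-(2-\gamma+o(1))S\ln S$.*

## 4 One-Spot Equilibria in the Unit Disk and on the Infinite Plane

Let $\Omega$ be the unit disk or $\mathbb R^2$, and put $\rho_\infty=1/\varepsilon$ or $\rho_\infty=\infty$, respectively. On the plane we require $(u,v)\to(1,0)$ at infinity. In the variables (1.2), radial equilibria of (1.1) satisfy exactly

$$
U''+\rho^{-1}U'=UV^2-\mu^2(\Lambda-U),\qquad V''+\rho^{-1}V'-V+UV^2=0, \tag{4.1}
$$

where $\mu=\varepsilon/\sqrt D$ and $\Lambda=\mathcal A/\nu$. Both $\mu^2$ and $\mu^2\Lambda$ tend to zero with $\varepsilon$. We treat the core problem as the case $\varepsilon=0$, $\rho_\infty=\infty$.

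Fix $D$, $S=\mathcal A$, and cluster sizes as in Principal Result 3.1. We keep $Q$, $F$ and $\mathcal Z$ from §3, and solve (4.1) with the same initial data. Constants may now depend on all of these, and $\varepsilon\to0$.

### 4.1 The Boundary Condition for $V$

On $\mathcal Z$ we have $V+|V'|\le Ce^{-\rho/2}$ and $U+U'\le C(1+\rho)$. We can therefore choose $\rho_*\ge20$, beyond all the peaks, so that at $\rho=\rho_*$

$$
|V|+|V'|<b(\rho)\equiv e^{-\rho/3},\qquad \Theta\equiv1+|U|+12|U'|<e^{\rho/12}.
$$

These inequalities persist for small $\varepsilon\ge0$ on a compact neighborhood $\mathcal K\subset\{|F|<1\}$ of $\mathcal Z$. So do the positivity of $V$ on $[0,\rho_*]$, its nondegenerate critical points there, and their division into clusters.

Let $\rho_e$ be the first point after $\rho_*$ where $|V|+|V'|=b$. If there is none before $\rho_\infty$, put $\rho_e=\rho_\infty$. On $[\rho_*,\rho_e]$, for small $\varepsilon$,

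$$
\Theta'\le|U'|+12(V^2+\mu^2)|U|+12\mu^2\Lambda\le\Theta/12
$$

almost everywhere. Hence

$$
|U|\le e^{\rho/12},\qquad |UV|\le1/20,\qquad |UV^2|\le e^{-\rho/2}. \tag{4.2}
$$

The functions $z_\pm=V\pm V'$ then satisfy $|z_\pm'\mp z_\pm|\le b/10$. Since $b'=-b/3$, it follows that $|z_-|$ cannot reach $b$, and that $|z_+|$ can reach $b$ only transversally, at a point where $VV'>0$. Therefore $\rho_e$ is continuous in $(a,\theta,\varepsilon)$. The same is true of $H_\varepsilon\equiv V'(\rho_e)$, which we set to zero when $\rho_e=\infty$.

At $\rho_*$ we have $V>0>V'$. The equation $(\rho V')'=\rho V(1-UV)$, with $1-UV>0$, leaves three possibilities:

* $V$ vanishes first, before $\rho_e$. Then $V$ and $V'$ stay negative, and $H_\varepsilon<0$.
* $V'$ vanishes first, before $\rho_e$. Then $V$ and $V'$ stay positive, and $H_\varepsilon>0$.
* Neither vanishes before $\rho_e$. Then $\rho_e=\rho_\infty$.

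Consequently $H_0$ has the sign of $h_N$, and hence of $F$. Moreover, if $H_\varepsilon=0$, then $V$ is positive, has no further rings, and satisfies its boundary condition.

Choose a continuous cutoff $0\le\zeta\le1$ that is supported in $\mathcal K$ and equals one near $\mathcal Z$. Put $F^\varepsilon=\zeta H_\varepsilon+(1-\zeta)F$. Then $F^\varepsilon=F$ on the sides $\theta=0.9$ and $\theta=1.1$. Also $F^\varepsilon\to F^0$ uniformly, and $F^0$ vanishes only on $\mathcal Z$. For small $\varepsilon$, the zero set $\mathcal Z_\varepsilon$ of $F^\varepsilon$ therefore lies arbitrarily close to $\mathcal Z$, and $H_\varepsilon=0$ on it.

### 4.2 The Boundary Condition for $U$

In terms of modified Bessel functions, let $\Gamma(\rho)=K_0(\mu\rho)+cI_0(\mu\rho)$. Here $c=K_1(D^{-1/2})/I_1(D^{-1/2})$ for the disk, and $c=0$ for the plane. Then $\Gamma=2\pi G(\mathbf x;\mathbf 0)$ and

$$
2\pi R_{11}=\tfrac12\ln D+\ln2-\gamma_e+c,
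$$

where $\gamma_e$ is Euler's constant. With $f=UV^2$, variation of parameters gives

$$
\Lambda-U=I_0(\mu\rho)\Big[\Lambda-a-\int_0^\rho t\,\Gamma f\,dt\Big]+\Gamma(\rho)\int_0^\rho t\,I_0(\mu t)f\,dt . \tag{4.3}
$$

By (4.2), a point of $\mathcal Z_\varepsilon$ satisfies the boundary condition for $U$ if

$$
\mathcal A_\varepsilon\equiv\nu\Big[a+\int_0^{\rho_\infty}\rho\,\Gamma f\,d\rho\Big]=\mathcal A .
$$

The function $\mathcal A_\varepsilon$ is continuous on $\mathcal Z_\varepsilon$. The series for $K_0$ and $I_0$ give

$$
\Gamma=\nu^{-1}+2\pi R_{11}-\ln\rho+O\big(\varepsilon^2\nu^{-1}\rho^2(1+|\ln\rho|)e^{\mu\rho}\big).
$$

Hence $\mathcal A_\varepsilon=S_\varepsilon(1+2\pi\nu R_{11})+\nu\chi_\varepsilon+O(\varepsilon^2)$, where

$$
S_\varepsilon=\int_0^{\rho_\infty}\rho f\,d\rho,\qquad \chi_\varepsilon=a-\int_0^{\rho_\infty}\rho f\ln\rho\,d\rho . \tag{4.4}
$$

For a core solution, the quantities (4.4) are exactly its strength and far-field constant.

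By (4.2) and dominated convergence, $\mathcal A_\varepsilon\to\tilde S$ along any sequence in $\mathcal Z_\varepsilon$ that converges to a point of $\mathcal Z$. By compactness and (3.11), for small $\varepsilon$ we then have $\mathcal A_\varepsilon=(a/a_*)\mathcal A(1+\alpha_\varepsilon)$ on $\mathcal Z_\varepsilon$, with $|\alpha_\varepsilon|\le\eta/4$. The argument of §3.4, applied to $F^\varepsilon$ and $\alpha_\varepsilon$, gives a point of $\mathcal Z_\varepsilon$ where $\mathcal A_\varepsilon=\mathcal A$.

At this point both boundary conditions hold. The maximum principle for $-\Delta U+(V^2+\mu^2)U=\mu^2\Lambda$ shows that $U>0$. The outer form of $u$ stated below follows from (4.2) and (4.3).

**Principal Result 4.1:** *Let $\Omega$ be the unit disk or $\mathbb R^2$, and let $D>0$. Suppose that $S=\mathcal A$ and $k,k_1,\dots,k_m$ satisfy the hypotheses of Principal Result 3.1. Then for all sufficiently small $\varepsilon$, the GS model (1.1) with $A=\mathcal A\varepsilon/(\nu\sqrt D)$ has a positive radial equilibrium whose profile $V$ has exactly these clusters of rings. It satisfies*

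$$
\mathcal A=S_\varepsilon(1+2\pi\nu R_{11})+\nu\chi_\varepsilon+O(\varepsilon^2),\qquad u=1-\frac{2\pi\nu S_\varepsilon}{\mathcal A}\,G(\mathbf x;\mathbf 0)+O(\varepsilon^2),
$$

*the latter locally uniformly for $\mathbf x\ne\mathbf 0$. Every sequence $\varepsilon\to0$ has a subsequence along which $(U,V)$ converges locally uniformly to a core solution of strength $\mathcal A$ with the same clusters, and $\chi_\varepsilon$ converges to its far-field constant.*

*In particular, for large $\mathcal A$ and $0<\varepsilon<\varepsilon_0(\mathcal A,D)$, the model has at least $2^{(1-o(1))\mathcal A/(e\sqrt{3\ln\mathcal A})}$ equilibria concentrated at the origin, where $o(1)\to0$ as $\mathcal A\to\infty$.*

## 5 Discussion

We have shown that a large source strength determines neither the profile of a GS spot nor its far-field constant. The one-spot bifurcation diagram computed in [4] has two branches, whereas the true number of one-spot equilibria is at least nearly exponential in $\mathcal A$. In the multi-spot theory of [4], a spot of large strength must therefore be assigned a branch of (1.3) as well as a location and a strength. The results of §3 also apply to the Schnakenberg model, which has the same core problem (cf. [7]).

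Several problems remain open. First, our threshold in $S$ is not explicit. The results do not conflict with the computations of [4], which follow one branch for $S$ up to about $7.5$. It would be useful to locate the smallest $S$ at which uniqueness fails.

Second, the choice of $k$ and $n$ in §3.4 asymptotically maximizes $n$ subject to (3.1). The last condition in (3.1) says that the mean ring spacing exceeds the spacing $2\ln S$ inside a small cluster. This suggests that (1.5) may be sharp, but we have not proved any upper bound.

Finally, we make no claim of stability. In view of the ring breakup instabilities found in [8] and [12], we expect these equilibria to be unstable to angular perturbations. Extending Principal Result 4.1 to several spots in a general domain would require control of the non-radial kernel of the linearized core problem.
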